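\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\V{\mathcal{V}}
\def\LL{\mathcal{L}}
\def\RS{\mathtt{RS}}
\def\w{\mathbf{w}}
\def\e{\mathbf{e}}
\def\eps{\varepsilon}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\asc}{asc}

\begin{document}

\title[Limit shapes in a soliton cellular automaton]{Limit shapes and a cascade of phase transitions in a soliton cellular automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The box-ball system started from a permutation of $n$ colors conserves $n$ Young diagrams $\mu^{(1)},\dots,\mu^{(n)}$. For a uniformly random permutation we find the two-sided limit shapes of these diagrams, which answers two questions of Lewis, Lyu, Pylyavskyy and Sen for this model. If $1\ll a\ll\sqrt n$, the shape of $\mu^{(a)}$ is the curve $(1+x)^{-2}$. If $a\sim\alpha\sqrt n$, it is a curve $\Omega_\alpha$ given by an explicit convex variational problem. There is a sharp threshold at $\alpha=1$: above it $\mu^{(a)}$ is exactly a Robinson--Schensted shape, and below it the two differ by order $n$ boxes. We also find an infinite cascade of gaps. For every $q\ge1$ and every $\alpha$ below an explicit $\alpha_q$, the column lengths have a macroscopic gap, whose endpoints we compute, and a positive fraction of the boxes condense into rows of length exactly $qa$.
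\end{abstract}

\maketitle

\section{Introduction}

The box-ball system is a cellular automaton with solitons, due to Takahashi and Satsuma \cite{TS} for balls of one color and to Takahashi \cite{T} for several. A configuration is a finitely supported map $X:\N\to\{0,1,\dots,\kappa\}$. Box $x$ is empty if $X(x)=0$, and otherwise holds a ball of color $X(x)$. In one time step every ball jumps once, to the nearest empty box on its right. Higher colors jump first, and balls of equal color jump in order from left to right. For example, the permutation $3412$ evolves as follows.
\[
\begin{array}{r|ccccccccccc}
\text{time }0&3&4&1&2&0&0&0&0&0&0&\dots\\
1&0&3&0&1&4&2&0&0&0&0&\dots\\
2&0&0&3&0&1&0&4&2&0&0&\dots\\
3&0&0&0&3&0&1&0&0&4&2&\dots
\end{array}
\]
Every configuration eventually splits into solitons, here $3$, $1$ and $42$. Their lengths are the columns of a conserved Young diagram $\mu^{(1)}$. Further conserved diagrams $\mu^{(2)},\dots,\mu^{(\kappa)}$ describe the internal structure of the solitons. In the example the four diagrams have row lengths $(3,1)$, $(2,1)$, $(2)$ and $(1)$.

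Levine, Lyu and Pike \cite{LLP} began the study of the shape of $\mu^{(1)}$ for random initial data, and found a double jump phase transition for one color. Their limit theorems, like the later ones, concern finitely many rows or finitely many columns, and the two live on different scales. Lewis, Lyu, Pylyavskyy and Sen raised two problems in the last section of \cite{LLPS}. Can rows and columns be scaled together to give a two-sided limit shape, as for the Plancherel measure? And how long are the columns of the higher diagrams?

We answer both questions for the permutation model of \cite{LLPS}, in which the first $n$ boxes hold a uniformly random permutation of $n$ colors. The index $a$ of the diagram turns out to drive a sequence of phase transitions, summarized in Table~\ref{table}.

\begin{table}[h]
\centering
\begin{tabular}{c|c|l}
index $a$ & width $\times$ height & shape of $\mu^{(a)}$\\ \hline
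$1\ll a\ll\sqrt n$ & $(n/a)\times a$ & $(1+x)^{-2}$\\
$a\sim\alpha\sqrt n$, $\alpha<1$ & $\sqrt n\times\sqrt n$ & $\Omega_\alpha\ne\Omega$, with a $q^{\text{th}}$ gap when $\alpha<\alpha_q$\\
$a\ge(1+\eps)\sqrt n$ & $\sqrt{n-a}\times\sqrt{n-a}$ & exactly a Robinson--Schensted shape
\end{tabular}
\medskip
\caption{Phases of the $a^{\text{th}}$ invariant diagram. The middle column gives the scale of the bulk, and $\Omega$ is the Plancherel limit shape.}
\label{table}
\end{table}

\subsection{Related work}
For independent colors and fixed $\kappa$, Kuniba, Lyu and Okado \cite{KLO} and Kuniba and Lyu \cite{KL} found the asymptotics of every fixed row of every diagram, using stationary carriers. For a random permutation, \cite{LLPS} showed that the $j^{\text{th}}$ row and column of $\mu^{(1)}$ are asymptotic to $n/(j(j+1))$ and $2\sqrt n(\sqrt j-\sqrt{j-1})$. That paper uses an analogue of Greene's theorem \cite{Greene} for $\mu^{(1)}$, which our Lemma~\ref{lem:greene} extends to all $a$. Lam, Pylyavskyy and Sakamoto \cite{LPS} conjectured piecewise-linear formulas of this kind, in terms of cylindric tableaux, and proved them for $a=1$.

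The Plancherel limit shape is due to Logan and Shepp \cite{LS} and Vershik and Kerov \cite{VK}. Sj\"ostrand \cite{Sj}, building on Deuschel and Zeitouni \cite{DZ}, encoded unions of decreasing subsequences by monotone surfaces. He obtained a variational principle for Robinson--Schensted shapes with an unknown integrand, and conjectured its form (see also \cite{BFW}). Assuming the conjecture, he found the optimal surfaces for a uniform permutation. The surfaces and local boxes of Section~\ref{sec:var}, and the surface $v^\theta$ of Section~\ref{sec:lens}, come from his work. We need his conjecture as a tool, so a proof is included (Proposition~\ref{prop:box}). The main new feature of our problem is that the subsequences wind around a cylinder.

\subsection{Notation}
For points of the plane, $z\le z'$ and $z<z'$ are meant in both coordinates. A function is \emph{monotone} if it is nondecreasing in each variable. Such functions are differentiable almost everywhere \cite{CC}. A \emph{chain} is a set of points in increasing or in decreasing position. Subsequences of a word are sets of positions and may be empty. For a word $S$, $\asc(S)$ counts the adjacent pairs of letters that strictly increase, and $\des(S)$ counts the other adjacent pairs. We write $s_+=\max(s,0)$.

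\subsection{Main results}
Let $P_n$ consist of the first $n$ terms of a sequence of independent uniform points in $(0,1)^2$. Set $\sigma_n(i)=j$ if the $i^{\text{th}}$ point from the left is the $j^{\text{th}}$ from the bottom. Start the system with $\sigma_n$ in the first $n$ boxes. Then $\mu^{(a)}$ has $n-a+1$ boxes, and we denote its row and column lengths by $\rho_i^{(a)}$ and $\lambda_j^{(a)}$. Throughout, $a$ may depend on $n$. The first result treats the low diagrams.

\begin{mainthm}\label{thm:low}
If $a=o(\sqrt n)$, then almost surely
\[
\sup_{c\ge1}\left|\frac{\rho^{(a)}_1+\dots+\rho^{(a)}_c}{n}-\frac{c}{a+c}\right|\to0 .
\]
If also $a\to\infty$, then $(a/n)\,\rho^{(a)}_{\lceil xa\rceil}\to(1+x)^{-2}$ for every $x>0$.
\end{mainthm}

For $\alpha\in(0,\infty]$ and $t\ge0$, let $\V(\alpha,t)$ be the set of monotone functions $v:[0,1]^2\to\R$ with
\[
v(1,1)-v(0,0)\le t\qquad\text{and}\qquad v(x,1)-v(x,0)\le\alpha\quad\text{for all }x.
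\]
Define
\[
I(v)=\int_{[0,1]^2}\big(1-\sqrt{v_xv_y}\,\big)_+^2\,dx\,dy,\qquad D(\alpha,t)=\inf_{v\in\V(\alpha,t)}I(v),\qquad \Omega_\alpha(t)=-\partial_tD(\alpha,t).
\]
The function $D(\alpha,\cdot)$ is convex, so $\Omega_\alpha$ is nonincreasing. For $\theta\in[0,\pi]$ put
\[
\gamma(\theta)=\tfrac2\pi(\sin\theta-\theta\cos\theta),\qquad \tau(\theta)=\gamma(\pi-\theta).
\]
The Plancherel limit shape is the self-conjugate curve $\Omega(\tau(\theta))=\gamma(\theta)$, with $\Omega=0$ on $[2,\infty)$. Let $\RS^{(a)}$ be the Robinson--Schensted shape of the word left when the letters smaller than $a$ are erased from $\sigma_n$. Our main result is the following.

\begin{mainthm}\label{thm:main}
The following statements hold almost surely, for every $\eps\in(0,1)$.
\begin{description}
\item[(i)] (Limit shape) If $a/\sqrt n\to\alpha\in(0,\infty]$ and $a=o(n)$, then
\[
\int_0^\infty\Big|n^{-1/2}\lambda^{(a)}_{\lceil t\sqrt n\rceil}-\Omega_\alpha(t)\Big|\,dt\to0 .
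\]
Moreover, $\Omega_\alpha=\Omega$ if and only if $\alpha\ge1$.
\item[(ii)] (Above the threshold) For all large $n$, we have $\mu^{(a)}=\RS^{(a)}$ for every $a$ with $(1+\eps)\sqrt n\le a\le n$.
\item[(iii)] (Below the threshold) There is a constant $\delta(\eps)>0$ such that for all large $n$, the diagrams $\mu^{(a)}$ and $\RS^{(a)}$ differ in at least $\delta(\eps)n$ boxes for every $a\le(1-\eps)\sqrt n$.
\end{description}
\end{mainthm}

To describe the cascade, fix $q\in\N$. Define $\theta_q\in(0,\pi/2]$ and $\alpha_q$ by
\[
\theta_q+\sin\theta_q\cos\theta_q=\frac{\pi}{2q},\qquad \alpha_q=\sqrt q\,\gamma(\theta_q).
\]
Thus $\alpha_1=2/\pi$ and $\alpha_q\sim(\pi^2/96)\,q^{-5/2}$. For $0<\theta<\theta_q$ and $0<\varphi<\pi-\theta$, set $w=\sin\varphi/\sin(\varphi+\theta)$ and
\begin{equation}\label{eq:M}
M(\varphi)=\Big(1-\frac{2\varphi}\pi\Big)\frac1w+\Big(1+\frac1q-\frac{2(\varphi+\theta)}\pi\Big)w-2\Big(1-\frac{2\varphi+\theta}\pi\Big)\cos\theta .
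\end{equation}
We will see that $\{M'>0\}$ is a nonempty open interval. Let $J_q(\theta)$ be its image under $\sqrt q\,M$.

\begin{mainthm}\label{thm:gaps}
Let $q\in\N$ and $0<\alpha<\alpha_q$. Define $\theta$ by $\sqrt q\,\gamma(\theta)=\alpha$, and let $J=J_q(\theta)$.
\begin{description}
\item[(i)] (Gaps) The curve $\Omega_\alpha$ jumps at $t=q\alpha$, with $\Omega_\alpha(q\alpha-)=\sup J$ and $\Omega_\alpha(q\alpha+)=\inf J$.
\item[(ii)] (Condensation) Let $a/\sqrt n\to\alpha$ and let $K\subset J$ be compact. Almost surely, for all large $n$,
\[
\rho^{(a)}_c=qa\qquad\text{whenever } c/\sqrt n\in K .
\]
\end{description}
\end{mainthm}

So the column lengths avoid a macroscopic interval, and exactly $qa$ columns lie above it. The rows of length $qa$ contain a fraction $q\alpha|J|+o(1)$ of all boxes. As $\alpha\to0$, the number of these gaps grows like $\alpha^{-2/5}$.

We do not obtain a closed form for the whole curve $\Omega_\alpha$ when $\alpha<1$, and we do not show that it has no other jumps. We also do not treat the columns of the higher diagrams for a fixed number of colors.

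\subsection{Outline and organization}
Roll the unit square into a cylinder by gluing its top to its bottom. The row sums of $\mu^{(a)}$ are then last passage values for families of increasing paths which pay $a$ for each turn around the cylinder. For $a\sim\alpha\sqrt n$ these paths become the level lines of a surface. A bundle of paths making $q$ turns fills a convex lens. When the lens fits on the cylinder without touching itself, its winding number is stable under small changes of the penalty. By a duality between rows and columns, this produces the $q^{\text{th}}$ gap.

Section~\ref{sec:construct} gives the last passage formulas, and Section~\ref{sec:rows} proves Theorem~\ref{thm:low}. Sections~\ref{sec:box} and~\ref{sec:var} establish the variational principle, and Section~\ref{sec:lens} solves it in the cases we need. Theorems~\ref{thm:main} and~\ref{thm:gaps} are proved in Sections~\ref{sec:threshold} and~\ref{sec:gaps}. Two combinatorial proofs are left to Appendix~\ref{app}.

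\section{Constructing the invariant Young diagrams}\label{sec:construct}

\subsection{Carriers}
A \emph{carrier} is a semistandard tableau with $a$ rows and $c$ columns. We multiply tableaux and letters in the plactic monoid \cite{Fulton}. For a carrier $C$ and a letter $x$, the product $x\cdot C$ has shape $(c+1,c^{a-1})$ or $(c^a,1)$, and we set $H(C,x)=0$ or $1$ accordingly. Column insertion and row insertion show that the equation
\[
x\cdot C=C'\cdot x'
\]
defines a bijection $(C,x)\mapsto(C',x')$, the combinatorial $R$. Feeding a word $x_1\cdots x_n$ to a carrier $C_0$ produces carriers $C_1,\dots,C_n$, and the \emph{energy} $\sum_iH(C_{i-1},x_i)$.

Let $X$ be a configuration supported in $[1,n]$, and let $a\le\kappa$. Feed $X(1)\cdots X(n)$ to the \emph{vacuum} carrier, whose $i^{\text{th}}$ row is filled with the letter $i-1$. The energy $E^{(a)}_c$ is conserved in time, and the diagram $\mu^{(a)}$ is defined by $\rho^{(a)}_1+\dots+\rho^{(a)}_c=E^{(a)}_c$. See \cite[Sec.~3.2]{KL} for these facts, and \cite{Sak} for the identification with rigged configurations.

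\subsection{Rows and columns from subsequences}
For a subsequence $S$ of $X(1)\cdots X(n)$, let $\bar S$ be $S$ with the letter $a-1$ put in front.

\begin{lemma}\label{lem:greene}
With maxima over disjoint subsequences $S_1,\dots,S_c$ and disjoint subsequences $T_1,\dots,T_a$,
\begin{align}
\rho^{(a)}_1+\dots+\rho^{(a)}_c&=\max\sum_{i=1}^c\big(|S_i|-a\des(\bar S_i)\big),\label{eq:rows}\\
\lambda^{(a)}_1+\dots+\lambda^{(a)}_k&=\max\Big\{\sum_{j=1}^a|T_j|:\ \sum_{j=1}^a\asc(\bar T_j)\le k\Big\}-\#\{x\le n:X(x)<a\}.\label{eq:cols}
\end{align}
Also, $\mu^{(a)}$ has $\#\{x:X(x)\ge a\}$ boxes.
\end{lemma}

We record two elementary facts. First, a Young diagram with $N$ boxes satisfies
\begin{equation}\label{eq:conj}
(\rho_1+\dots+\rho_c)+(\lambda_1+\dots+\lambda_k)\le N+ck,
\end{equation}
with equality if $k=\rho_c$ or $c=\lambda_k$. Second, between two consecutive common letters of $\bar S$ and $\bar T$ there is a descent of $\bar S$ or an ascent of $\bar T$. So $|S\cap T|\le\des(\bar S)+\asc(\bar T)$, and families as in the lemma satisfy
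\begin{equation}\label{eq:weak}
\sum_i|S_i|+\sum_j|T_j|\le n+\sum_{i,j}|S_i\cap T_j|\le n+a\sum_i\des(\bar S_i)+c\sum_j\asc(\bar T_j).
\end{equation}

\subsection{Point sets and height functions}
A finite set $P$ of points with distinct coordinates is read as the word of its second coordinates, from left to right. Let
\[
R_{a,c}(P)=\max\sum_{i=1}^c\big(|S_i|-a\des(S_i)\big),
\]
the maximum being over disjoint subsequences. Let $Q_{a,k}(P)$ be the largest size of a union of $a$ subsequences that have at most $k$ decreasing runs in total. Deleting a point lowers each of these numbers by $0$ or $1$.

Give the points the colors $a,\dots,a+|P|-1$, from bottom to top. Lemma~\ref{lem:greene} then shows that $R_{a,c}(P)$ and $Q_{a,k}(P)$ are the row and column sums of one Young diagram with $|P|$ boxes. For $a\ge|P|$, also written $a=\infty$, this is the Robinson--Schensted shape by Greene's theorem. For the permutation model, deleting the $a-1$ lowest points gives
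\begin{equation}\label{eq:compare}
R_{a,c}(P_n)-(a-1)\le E^{(a)}_c\le R_{a,c}(P_n).
\end{equation}
By \eqref{eq:conj}, the sum of the first $k$ columns of $\mu^{(a)}$ is likewise within $a-1$ of $Q_{a,k}(P_n)$.

\begin{lemma}\label{lem:energy}
If the word of $P$ is fed to any $a\times c$ carrier with real entries, the energy lies between $R_{a,c}(P)-ac$ and $R_{a,c}(P)$.
\end{lemma}

Lemmas~\ref{lem:greene} and~\ref{lem:energy} are proved in Appendix~\ref{app}. Say that a monotone function $h$ \emph{dominates} a finite set $A\subset(0,1)^2$ if, for all $z\le z'$, every increasing chain in $\{p\in A:z<p\le z'\}$ has at most $h(z')-h(z)$ points.

\begin{lemma}\label{lem:height}
\begin{description}
\item[(i)] If $Q_{a,k}(A)=|A|$, then $A$ is dominated by some $h\in\V(a,k)$ with $h(0,0)=0$.
\item[(ii)] Let $h\in\V(a,k)$, where $a,k$ need not be integers. Suppose that every increasing chain of $A$ in a strip $[x,x']\times[0,1]$ has at most $h(x',1)-h(x,0)+\eta$ points. Then a subsequence of $A$ with $r\ge1$ increasing runs has at most $k+(r-1)a+r\eta$ points. If $a,k$ are integers and $\eta=0$, then $Q_{a,k}(A)=|A|$.
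\end{description}
\end{lemma}

\begin{proof}
For (i), write $A$ as a union of $a$ subsequences with at most $k$ decreasing runs. Let $h(z)$ count the runs that have a point $\le z$ or that lie entirely weakly to the left of $z$. The points of an increasing chain between $z$ and $z'$ belong to distinct runs, each counted at $z'$ and not at $z$. Also, $h(x,1)-h(x,0)$ counts the runs that have begun but not ended at $x$, and each subsequence has at most one of these.

For (ii), separate the runs by vertical lines $0=x_0<\dots<x_r=1$ and note that
\[
\sum_{i=1}^r\big(h(x_i,1)-h(x_{i-1},0)\big)\le k+(r-1)a .
\]
When $\eta=0$ this gives $R_{a,1}(A)\le k$, so the diagram of $A$ has at most $k$ columns.
\end{proof}

\section{Asymptotics for the rows of the low diagrams}\label{sec:rows}

The next lemma uses a continuous version of the stationary carrier of \cite{KLO,KL}.

\begin{lemma}\label{lem:mean}
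For all $n,a,c\ge1$, we have $\displaystyle 0\le\EE R_{a,c}(P_n)-\frac{nc}{a+c}\le ac$.
\end{lemma}

\begin{proof}
The word of $P_n$ consists of independent uniform letters $x_1,\dots,x_n$. Independently, build $C_0$ by arranging $ac$ independent uniform letters in a uniformly random tableau. Given the set of all $ac+1$ letters, the pair $(C_0,x_1)$ is uniform. Since the combinatorial $R$ is a bijection, $C_1$ has the law of $C_0$, and so does every $C_i$. Moreover, $x_1\cdot C_0$ is uniform among the tableaux of the two possible shapes with these letters. If $f^\nu$ counts the standard tableaux of shape $\nu$, the hook length formula gives
\[
\PP\{H(C_0,x_1)=1\}=\frac{f^{(c^a,1)}}{(ac+1)f^{(c^a)}}=\prod_{i=1}^a\frac{c+a-i}{c+a-i+1}=\frac c{a+c}.
\]
Now apply Lemma~\ref{lem:energy}.
\end{proof}

If a statistic $Y$ changes by at most $1$ when a point is added or removed, then the bounded differences inequality \cite{McD} gives
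\begin{equation}\label{eq:conc}
\PP\big\{|Y(P_n)-\EE Y(P_n)|>n^{2/3}\big\}\le e^{-\delta n^{1/3}}
\end{equation}
for large $n$, with $\delta>0$ independent of $Y$. The same holds for a Poisson process of intensity $n$ on a fixed bounded region, by conditioning on the number of points.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:low}}]
Fix $N$. By Lemma~\ref{lem:mean}, \eqref{eq:compare}, \eqref{eq:conc} and the Borel--Cantelli lemma, the convergence holds uniformly in $c\le Na$. For $c>Na$ both terms are within $1/(N+1)+o(1)$ of $1$, by monotonicity. Let $N\to\infty$. The last assertion follows because derivatives of concave functions converge wherever the limit is differentiable.
\end{proof}

\section{Monotone chains in a tilted box}\label{sec:box}

Given a center $(x_0,y_0)$ and $w>0$, put
\[
\xi=\frac{y-y_0}w+w(x-x_0),\qquad \zeta=\frac{y-y_0}w-w(x-x_0).
\]
Two points are in increasing position exactly when $|\Delta\xi|>|\Delta\zeta|$. A \emph{tilted box} is a set $B=\{|\xi|\le L,\ |\zeta|\le W\}$, and has area $|B|=2LW$. Let $\Psi(s)=1-(1-s)_+^2$. The following is Conjecture~3.5 of \cite{Sj} in our normalization.

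\begin{prop}\label{prop:box}
Almost surely, for every tilted box $B\subset(0,1)^2$ and every $s\ge0$, the largest union of $\lfloor2Ws\sqrt n\rfloor$ increasing chains in $P_n\cap B$ has $n|B|\Psi(s)+o(n)$ points. The same holds for $\lfloor2Ls\sqrt n\rfloor$ decreasing chains.
\end{prop}

\begin{proof}
By monotonicity in $B$ and $s$, it suffices to treat countably many pairs, so fix $B$ and $0<s<1$. By \eqref{eq:conc} we only need the mean. We may replace $P_n$ by a Poisson process of intensity $n$, since the two can be coupled to differ by $o(n)$ points on average. After a translation and an area-preserving rescaling of the axes,
\[
B=\{0\le\xi\le\ell,\ 0\le\zeta\le\omega\},\qquad \xi=x+y,\quad\zeta=y-x,
\]
where $\ell=2L$ and $\omega=2W$. Let $Y$ be the size of the largest union of $c=\lfloor s\omega\sqrt n\rfloor$ increasing chains.

For the upper bound, divide the range of $\zeta$ into bins of equal length $\delta$. At the midpoint of each bin put an entry anchor on the line $\xi=-\delta$ and an exit anchor on the line $\xi=\ell+\delta$. A chain in $B$, possibly empty, has \emph{type} $(i,j)$ if it stays increasing when the $i^{\text{th}}$ entry anchor and the $j^{\text{th}}$ exit anchor are added. Every increasing chain has a type, and keeps it when points are removed. For a multiset $\Pi$ of $c$ possible types, let $Y_\Pi$ be the largest total size of $c$ disjoint chains of these types. Then $Y=\max_\Pi Y_\Pi$, and there are polynomially many $\Pi$. So by \eqref{eq:conc}, some $\Pi$ has $\EE Y_\Pi\ge\EE Y-o(n)$.

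The reflection $\xi\mapsto\ell-\xi$ preserves increasing chains and reverses their types. Line up $2N$ translates of $B$ in the strip $0\le\zeta\le\omega$, so that the exit anchors of each are the entry anchors of the next. Use $\Pi$ and its reversal alternately. The optimal chains join into $c$ disjoint increasing chains, of expected total size $2N\,\EE Y_\Pi$, in the region $0\le\xi\le\Lambda:=2N(\ell+2\delta)$.

Now reduce $y$ modulo $\omega$. This map preserves area and is injective on the open strip. So the image of our points can be completed to a Poisson process of intensity $n$ on $[-\omega/2,\Lambda/2]\times[0,\omega]$. Each chain becomes a subsequence with at most $(\Lambda+\omega)/2\omega$ descents. Lemma~\ref{lem:mean} gives, for any $a$,
\[
2N\,\EE Y_\Pi-ac\,\frac{\Lambda+\omega}{2\omega}\le\frac c{a+c}\cdot\frac{n\omega(\Lambda+\omega)}2+ac .
\]
Take $a=\lceil(1-s)\omega\sqrt n\rceil$ and divide by $2Nn$. Letting $N\to\infty$, then $n\to\infty$, then $\delta\to0$, we get
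\[
\limsup\EE Y/n\le|B|\big(s(1-s)+s\big)=|B|\Psi(s).
\]

For the lower bound, let $Y'_k$ be the size of the largest union of $k=s'\ell\sqrt n$ decreasing chains. By symmetry, concentration and monotonicity, with high probability $Y'_k\le n|B|\Psi(s')+o(n)$ for all $k$ at once. Greene's theorem and \eqref{eq:conj} give $Y=\min_k(N_B+ck-Y_k')$, where $N_B$ is the number of points in $B$. Hence with high probability
\[
\frac Y{n|B|}\ge\min_{s'\ge0}\big((1-s')_+^2+2ss'\big)-o(1)=\Psi(s)-o(1).
\]
Decreasing chains are handled by symmetry.
\end{proof}

\section{The variational principle}\label{sec:var}

The longest increasing subsequence of a uniform permutation of length $N$ has length $(2+o(1))\sqrt N$ \cite{VK}. Together with Talagrand's concentration bound \cite{Tal} and a finite grid, this shows that almost surely, uniformly over axis-parallel rectangles $\mathcal R\subset[0,1]^2$,
\begin{equation}\label{eq:lis}
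\text{every chain in }P_n\cap\mathcal R\text{ has at most }2\sqrt{n|\mathcal R|}+o(\sqrt n)\text{ points}.
\end{equation}
Fix an outcome for which \eqref{eq:lis} and Proposition~\ref{prop:box} hold, and for which the empirical measure of $P_n$ tends to Lebesgue measure. These properties are preserved by the reflection $y\mapsto1-y$. The rest of the argument is deterministic, and its statements hold along any subsequence of values of $n$.

In the next two propositions, $a/\sqrt n\to\alpha\in(0,\infty]$ and $k/\sqrt n\to t\in[0,\infty)$. We write $r=\sqrt{v_xv_y}$, so that $1-I(v)=\int\Psi(r)$.

\begin{prop}\label{prop:upper}
Let $A_n\subset P_n$ be dominated by $h_n\in\V(a,k)$, with $h_n(0,0)=0$. Along a subsequence, $h_n/\sqrt n$ converges at all rational points to some $v\in\V(\alpha,t)$, and $\lim|A_n|/n\le1-I(v)$.
\end{prop}

\begin{proof}
Pass to a subsequence along which $h_n/\sqrt n$ converges at rational points, and the measures $n^{-1}\sum_{p\in A_n}\delta_p$ converge weakly. The limit measure has a density $f\le1$. Let $v(z)$ be the supremum of the limiting values at rational points $\le z$. Then $v\in\V(\alpha,t)$.

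Let $z_0$ be an interior Lebesgue point of $f$ at which $v$ is differentiable. Fix $w,N>0$ and $s\in[0,1]$. Let $B$ be the tilted box centered at $z_0$ with $L=N\delta$ and $W=\delta$. It lies strictly between the points $z_\pm=z_0\pm\frac12(N+2)\delta\,(1/w,w)$. By Proposition~\ref{prop:box}, some $\lfloor2\delta s\sqrt n\rfloor$ increasing chains cover all but $n|B|(1-s)^2+o(n)$ points of $P_n\cap B$. Using rational points between $B$ and $z_\pm$, we see that each chain contains at most $\sqrt n\,(v(z_+)-v(z_-)+o(1))$ points of $A_n$. Therefore
\[
\int_Bf\le|B|(1-s)^2+2\delta s\,\big(v(z_+)-v(z_-)\big).
\]
Divide by $|B|=2N\delta^2$, and let $\delta\to0$ and then $N\to\infty$. This gives
\[
f\le(1-s)^2+s(v_x/w+wv_y)\qquad\text{at }z_0 .
\]
The infimum of $v_x/w+wv_y$ over $w$ is $2r$. Taking $s=(1-r)_+$ yields $f\le\Psi(r)$ almost everywhere.
\end{proof}

\begin{prop}\label{prop:lower}
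For every $v\in\V(\alpha,t)$, we have $\liminf Q_{a,k}(P_n)/n\ge1-I(v)$.
\end{prop}

\begin{proof}
Fix $\eps>0$ and $N>2/\eps$. Consider the interior Lebesgue points $z_0$ of $\Psi(r)$ at which $v$ is differentiable and $v_x,v_y\in[1/K,K]$. For large $K$, they carry all but $\eps$ of $\int\Psi(r)$. At such a point put $w=\sqrt{v_x/v_y}$ and $r_0=r(z_0)$, so that the linear part of $v$ is $r_0\xi$. Let $B$ be the tilted box centered at $z_0$ with $L=\delta$ and $W=(N+2)\delta$. Its \emph{core} is the part where $|\zeta|\le N\delta$. For small $\delta$, we have $B\subset(0,1)^2$ and
\[
|v-v(z_0)-r_0\xi|\le\eps r_0\delta\ \text{ on }B,\qquad \int_B\Psi(r)\le(1+\eps)|B|\Psi(r_0).
\]
These boxes have bounded eccentricity. By Vitali's covering theorem, finitely many disjoint ones carry all but $2\eps$ of $\int\Psi(r)$.

In the core of each chosen box, take a largest union of $k_B=\lfloor2\delta r_0(1-\eps)^2\sqrt n\rfloor$ decreasing chains. Let $A$ be the union of these sets. Proposition~\ref{prop:box} and the concavity of $\Psi$ give
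\[
\liminf|A|/n\ge\int\Psi(r)-O(\eps).
\]

An increasing chain of $A$ in $[x,x']\times[0,1]$ lies on a nondecreasing curve from $(x,0)$ to $(x',1)$. Along this curve $|\Delta\zeta|\le\Delta\xi$. So if it meets the core of $B$, it crosses $B$ from $\xi=-\delta$ to $\xi=\delta$, and $v$ gains at least $2\delta r_0(1-\eps)$ inside $B$. The chain has at most $k_B$ points in $B$. Summing over the boxes, it has at most $h(x',1)-h(x,0)$ points, where $h=(1-\eps)\sqrt n\,v$. For large $n$ we have $h\in\V(a,k)$, and Lemma~\ref{lem:height}~(ii) gives $Q_{a,k}(P_n)\ge|A|$.
\end{proof}

For $\beta>0$ define
\[
F(\alpha,\beta)=\min_{t\ge0}\{\beta t+D(\alpha,t)\}.
\]

\begin{corollary}\label{cor:limit}
The infimum defining $D(\alpha,t)$ is attained. If $c/\sqrt n\to\beta$, then
\[
Q_{a,k}(P_n)/n\to1-D(\alpha,t),\qquad R_{a,c}(P_n)/n\to F(\alpha,\beta).
\]
Moreover, the convergence in Theorem~\ref{thm:main}~(i) holds.
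\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:height}~(i) and Proposition~\ref{prop:upper} to optimal sets, and compare with Proposition~\ref{prop:lower}. This gives the first limit and a minimizer.

Column sums are concave in $k$, so $D(\alpha,\cdot)$ is convex. It is continuous at $0$, because $1-I(v)\le\int(v_x+v_y)\le2t$. It vanishes for large $t$, as we see from $v=x/w+wy$ with $w=\min(\alpha,1)$. So the first limit is locally uniform in $t$, and the second follows from \eqref{eq:conj}.

By \eqref{eq:compare}, the rescaled column sums of $\mu^{(a)}$ also tend to $1-D(\alpha,t)$ when $a=o(n)$. Concavity gives convergence of the rescaled columns to $\Omega_\alpha$ almost everywhere. Since $\int\Omega_\alpha=1$, Scheff\'e's lemma gives convergence in $L^1$.
\end{proof}

The next lemma is what turns information about limits into exact identities. Let $U\subset(0,1)^2$ be open. Call a monotone function $\hat v$ on $[0,1]^2$ \emph{steep off $U$} if it is locally Lipschitz in $(0,1)^2$, and the essential lower limit of $\hat v_x\hat v_y$ is at least $1$ at every point of $(0,1)^2\setminus U$.

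\begin{lemma}\label{lem:dom}
Let $A_n,h_n,v$ be as in the conclusion of Proposition~\ref{prop:upper}. Suppose that $\hat v$ is steep off $U$ and that $v-\hat v$ is locally constant on $U$. Then, uniformly in $x\le x'$, every increasing chain of $A_n$ in $[x,x']\times[0,1]$ has at most $\sqrt n\,(\hat v(x',1)-\hat v(x,0)+o(1))$ points.
\end{lemma}

\begin{proof}
Fix $\eta>0$. By \eqref{eq:lis}, the chain has at most $8\sqrt{\eta n}+o(\sqrt n)$ points outside $[\eta,1-\eta]^2$. Cover this compact square by finitely many small open squares of two kinds.

On squares of the first kind, $v-\hat v$ is constant and $h_n/\sqrt n\to v$ uniformly. Every point of $U$ lies in such a square, since the $h_n$ are monotone and $v$ is continuous on $U$. On squares of the second kind, $\hat v_x\hat v_y\ge(1-\eta)^2$ almost everywhere. Integrating along segments, we get
\[
\hat v(z')-\hat v(z)\ge2(1-\eta)\sqrt{\Delta x\,\Delta y}
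\]
for $z\le z'$ in such a square, where $z'-z=(\Delta x,\Delta y)$.

Cut the chain into a bounded number of consecutive pieces, each inside one square. A piece running from $z$ to $z'$ has at most $\sqrt n\,\big((\hat v(z')-\hat v(z))/(1-\eta)+o(1)\big)$ points. This follows from domination in the first case and from \eqref{eq:lis} in the second. Add these bounds, and let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Lenses on the cylinder}\label{sec:lens}

\subsection{A single lens}
Fix $\theta\in(0,\pi)$, and abbreviate $\gamma=\gamma(\theta)$ and $\tau=\tau(\theta)$. Let $\chi(\varphi)=(\varphi-\sin\varphi\cos\varphi)/\pi$. In this section we use the coordinates
\[
x=\chi(\varphi),\quad y=\chi(\psi),\qquad \xi=\varphi+\psi,\quad\zeta=\psi-\varphi,\qquad \varphi,\psi\in[0,\pi].
\]
Then $dx\,dy=b^2\,d\varphi\,d\psi$, where
\[
b=\tfrac2\pi\sin\varphi\sin\psi=g(\zeta)+u(\xi),\qquad g(\zeta)=\frac{\cos\zeta-\cos\theta}\pi,\quad u(\xi)=\frac{\cos\theta-\cos\xi}\pi .
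\]
Note that $\int_{-\theta}^\theta g=\gamma$, and that $u_+$ is supported on $[\theta,2\pi-\theta]$ and has integral $\tau$. Define the \emph{lens} and its surface by
\[
\LL=\{|\zeta|\le\theta\},\qquad v^\theta=\int_0^\xi u_+ .
\]
We have $(v^\theta_xv^\theta_y)^{1/2}=u_+/b$. In the open square this is less than $1$ inside $\LL$, equal to $1$ on the arcs $\zeta=\pm\theta$, and greater than $1$ outside $\LL$. Also $v^\theta((1,1)-z)=\tau-v^\theta(z)$.

The upper arc consists of the points $z_\varphi=(\chi(\varphi),\chi(\varphi+\theta))$ with $0<\varphi<\pi-\theta$. Its slope is $w^{-2}$, where $w=\sin\varphi/\sin(\varphi+\theta)$ increases from $0$ to $\infty$. So $\LL$ is convex, and it is symmetric about $(\frac12,\frac12)$.

\begin{lemma}\label{lem:cal}
If $v$ is monotone on $(0,1)^2$ and $\sup v-\inf v\le t$, then
\[
\int_\LL\big(1-\sqrt{v_xv_y}\,\big)_+^2+\gamma t\ge I(v^\theta)+\gamma\tau .
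\]
If equality holds, then $t=\tau$ and $v-v^\theta$ is constant in the interior of $\LL$.
\end{lemma}

\begin{proof}
In the new coordinates the integrand is $(b-\sqrt{v_\varphi v_\psi})_+^2$. Let $p=\partial_\xi v=(v_\varphi+v_\psi)/2$. Let $e=b-u_+=\min(b,g)$, which is positive in the interior of $\LL$. There,
\[
\big(b-\sqrt{v_\varphi v_\psi}\,\big)_+^2\ge(b-p)_+^2\ge e^2-2e(p-u_+)\ge e^2-2g(p-u_+).
\]
The second inequality is convexity in $p$, and it is strict unless $p=u_+$. For the third, note that $e=g$ if $u\ge0$, while $e\le g$ and $p-u_+\ge0$ otherwise.

On almost every line $\zeta=\mathrm{const}$ in $\LL$, we have $\int p\,d\xi\le t$ and $\int u_+\,d\xi=\tau$. Since $d\varphi\,d\psi=\frac12d\xi\,d\zeta$ and $\int_\LL e^2\,d\varphi\,d\psi=I(v^\theta)$, integration gives the inequality.

Equality forces $p=u_+$ almost everywhere, and $\int p\,d\xi=t$ on almost every such line. Then $t=\tau$, and $v-\inf v=v^\theta$ on these lines. By monotonicity of $v$ and continuity of $v^\theta$, this holds throughout the interior of $\LL$.
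\end{proof}

Consequently
\begin{equation}\label{eq:free}
D(\infty,\tau)=I(v^\theta),\qquad F(\infty,\gamma)=I(v^\theta)+\gamma\tau,
\end{equation}
and the minimum defining $F(\infty,\gamma)$ is attained only at $t=\tau$. Hence $\Omega_\infty=\Omega$, in agreement with \cite{LS,VK}.

\begin{lemma}\label{lem:median}
Some $\hat v\in\V(1,\tau)$ equals $v^\theta$ on $\LL$ and is steep off the interior of $\LL$.
\end{lemma}

\begin{proof}
Let $\hat v$ be the median of $\tau/2$, $v^\theta$ and $\tau/2+x+y-1$. It is monotone and takes values in $[0,\tau]$. Since $v^\theta-\tau/2$ and $x+y-1$ have the same sign, $\hat v$ is whichever of the last two functions is closer to $\tau/2$. In particular $\hat v(x,1)\le\tau/2+x$ and $\hat v(x,0)\ge\tau/2+x-1$, so $\hat v\in\V(1,\tau)$.

Along a line $\zeta=\mathrm{const}$ in $\LL$, we have $dv^\theta=u_+\,d\xi\le b\,d\xi\le dx+dy$. Integrating from the line $x+y=1$ shows that $\hat v=v^\theta$ on $\LL$. Outside $\LL$, the gradient of $\hat v$ is almost everywhere $\nabla v^\theta$ or $(1,1)$.
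\end{proof}

\subsection{A lens that winds $q$ times}
Now fix $q\in\N$ and suppose that $\theta<\theta_q$. Put
\[
\e=\big(0,\tfrac1q\big),\qquad z_*=(x_*,y_*)=\big(\tfrac12,\tfrac12\big)+\tfrac12\e .
\]
The condition $\theta<\theta_q$ says that $z_*\notin\LL$. By convexity and symmetry, the translates $\LL+j\e$, $j\in\Z$, are then disjoint.

Let $\mathsf L_\varphi$ be the tangent line to the upper arc at $z_\varphi$. The tangent plane to $v^\theta$ at $z_\varphi$ is
\[
\ell_\varphi(x,y)=\frac xw+wy+\frac1\pi\Big(\sin\theta+2\varphi\cos\theta-\frac\varphi w-(\varphi+\theta)w\Big).
\]
Comparing with \eqref{eq:M}, we find that $M(\varphi)=2\ell_\varphi(z_*)-\tau$. Because $\ell_\varphi$ is a tangent plane,
\[
M'(\varphi)=2w'\Big(y_*-\chi(\varphi+\theta)-\frac{x_*-\chi(\varphi)}{w^2}\Big).
\]
So $M'>0$ exactly when $z_*$ lies above $\mathsf L_\varphi$. By convexity, such $\varphi$ form an interval $(\varphi_-,\varphi_+)$. The line $\mathsf L_{\varphi_-}$ passes through $z_*$, and $z_{\varphi_-}<z_*$. If $q\ge2$, then $\mathsf L_{\varphi_+}$ also passes through $z_*$, and $z_*<z_{\varphi_+}$. If $q=1$, then $z_*$ is on the top side of the square, $\varphi_+=\pi-\theta$, and $\sup J_1(\theta)=\tau$.

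Write $J=J_q(\theta)$. Let $U$ be the set of $(x,y)\in(0,1)^2$ such that $(x,(y+j)/q)$ is interior to $\LL$ for some integer $j$, which is necessarily unique. On $U$, put $v^U(x,y)=\sqrt q\,v^\theta(x,(y+j)/q)$.

\begin{prop}\label{prop:tongue}
Let $\beta=\sqrt q\,\gamma$.
\begin{description}
\item[(i)] For every $\alpha\in(0,\infty)$,
\begin{equation}\label{eq:tongue}
F(\alpha,\beta)\ge qF(\infty,\gamma)-(q-1)\alpha\beta .
\end{equation}
For $q\ge2$, equality holds if and only if $\alpha\in\overline J$. For $q=1$, it holds if and only if $\alpha\ge\inf J$.
\item[(ii)] Let $\alpha\in J$, and let $v\in\V(\alpha,t)$ satisfy $I(v)+\beta t=F(\alpha,\beta)$. Then $t=\sqrt q\,\tau-(q-1)\alpha$, and $v-v^U$ is locally constant on $U$.
\item[(iii)] For each $\alpha\in J$, some such $v$ is steep off $U$. Moreover, $\sqrt q\,\tau>q\alpha$.
\end{description}
\end{prop}

\begin{proof}
\emph{The inequality.} Given $v\in\V(\alpha,t)$, define $\bar v$ on $[0,1]\times\R$ by
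\[
\bar v\Big(x,\frac{y+j}q\Big)=\frac{v(x,y)+j\alpha}{\sqrt q},\qquad 0<y\le1,\ j\in\Z .
\]
This function is monotone, and it increases by $\alpha/\sqrt q$ under the shift $\e$. Its oscillation on $(0,1)^2$ is at most $(t+(q-1)\alpha)/\sqrt q$. Also, $I(v)$ is $q$ times the integral of $(1-\sqrt{\bar v_x\bar v_y})_+^2$ over any fundamental domain for the shift. We may choose one containing $\LL$, so Lemma~\ref{lem:cal} and \eqref{eq:free} give
\[
I(v)+\beta t\ge qF(\infty,\gamma)-(q-1)\alpha\beta .
\]
This proves \eqref{eq:tongue}. If equality holds for $v$, then $t=\sqrt q\,\tau-(q-1)\alpha$, the difference $\bar v-v^\theta$ is constant inside $\LL$, and $\bar v_x\bar v_y\ge1$ almost everywhere off the translates of $\LL$. So (ii) will follow from (i).

\emph{Necessity.} Suppose that equality holds in \eqref{eq:tongue}. Take a minimizer $v$, normalized so that $\bar v=v^\theta$ inside $\LL$. By monotonicity, $\bar v$ is continuous at every point of the two arcs. Let $\varphi=\varphi_-$, $z=z_\varphi$ and $z'=2z_*-z$. The point $z'$ is on the lower arc of $\LL+\e$, and
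\[
\bar v(z')=\tau-v^\theta(z)+\alpha/\sqrt q .
\]
The line $\mathsf L_\varphi$ is a common tangent of $\LL$ and $\LL+\e$, and it meets the translates of $\LL$ only at $z$ and $z'$. Along almost every segment parallel to $[z,z']$, the increase of $\bar v$ is at least $\int2\sqrt{\bar v_x\bar v_y\,dx\,dy}$. Let these segments tend to $[z,z']$. With $z'-z=(\Delta x,\Delta y)$, we get
\[
\bar v(z')-\bar v(z)\ge2\sqrt{\Delta x\,\Delta y}=\ell_\varphi(z')-\ell_\varphi(z)=2\ell_\varphi(z_*)-2v^\theta(z).
\]
This says that $\alpha\ge\sqrt q\,M(\varphi_-)$. If $q\ge2$, use $\varphi_+$ in the same way. Now $z'<z$, so the inequality is reversed and $\alpha\le\sqrt q\,M(\varphi_+)$.

\emph{Sufficiency.} Let $\alpha=\sqrt q\,M(\varphi)$, where $z_*$ lies on or above $\mathsf L=\mathsf L_\varphi$, and write $\ell=\ell_\varphi$. Along the upper arc, $d\ell\ge2\sqrt{dx\,dy}=dv^\theta$. Along $\mathsf L$ inside the square, $dv^\theta\ge2\sqrt{dx\,dy}=d\ell$. Thus, to the right of $z_\varphi$, we have $\ell\ge v^\theta$ on the upper boundary of $\LL$ and $\ell\le v^\theta$ on $\mathsf L$. To the left of $z_\varphi$, the reverse inequalities hold on the arc and on $\mathsf L$.

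Let $\mathsf L'$ be the reflection of $\mathsf L$ in the center of $\LL$. Then $\mathsf L'+\e$ lies on or above $\mathsf L$. Define $\bar v$ on the part of $[0,1]\times\R$ between $\mathsf L'$ and $\mathsf L'+\e$ as follows.
\begin{itemize}
\item On $\LL$, let $\bar v=v^\theta$.
\item Between $\LL$ and $\mathsf L$, to the left of $z_\varphi$, let $\bar v=\max(v^\theta,\ell)$.
\item Between $\LL$ and $\mathsf L$, to the right of $z_\varphi$, let $\bar v=\min(v^\theta,\ell)$ where $y\le1$, and $\bar v=\ell$ where $y>1$.
\item Between $\mathsf L'$ and $\LL$, let $\bar v(z)=\tau-\bar v((1,1)-z)$.
\item Between $\mathsf L$ and $\mathsf L'+\e$, let $\bar v=\ell$.
\end{itemize}
For $z\in\mathsf L'$,
\[
\bar v(z+\e)-\bar v(z)=\ell(z+\e)+\ell((1,1)-z)-\tau=2\ell(z_*)-\tau=M(\varphi).
\]
So we may extend $\bar v$ to $[0,1]\times\R$ by $\bar v(z+\e)=\bar v(z)+M(\varphi)$. The pieces are monotone. By the inequalities above they match continuously, except for upward jumps across horizontal lines $y\in\Z/q$. Hence $\bar v$ is monotone. Off the translates of $\LL$, we have $\bar v_x\bar v_y\ge1$ almost everywhere.

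Put $v(x,y)=\sqrt q\,\bar v(x,y/q)$ on $[0,1]^2$. Then $v(x,1)-v(x,0)=\alpha$ for all $x$, $v(0,0)=0$ and $v(1,1)=\sqrt q\,\tau-(q-1)\alpha$. Also $I(v)=qI(v^\theta)$, and $v$ is steep off $U$. So $v$ gives equality in \eqref{eq:tongue}. When $q=1$, equality persists for larger $\alpha$ because $F$ is nonincreasing in $\alpha$.

Finally, $v(1,1)\ge v(0,1)=\alpha$ gives $\sqrt q\,\tau\ge q\alpha$ for all $\alpha\in J$. The inequality is strict because $J$ is open.
\end{proof}

\section{The sharp threshold}\label{sec:threshold}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} (i) and (iii)}]
The convergence in (i) is part of Corollary~\ref{cor:limit}. Suppose that $\alpha\ge1$. Lemma~\ref{lem:median} and \eqref{eq:free} give $D(\alpha,t)=D(\infty,t)$ for $0<t<2$, and for $t\ge2$ both sides vanish because of the function $x+y$. Hence $\Omega_\alpha=\Omega$.

For the converse, take $q=1$ and define $\theta<\pi/2$ by $\theta+\sin\theta=\pi/2$. At $\varphi=(\pi-\theta)/2$ we have $w=1$ and $z_\varphi=(\frac14,\frac34)$. So $\mathsf L_\varphi$ passes through $z_*=(\frac12,1)$, and $\varphi=\varphi_-$. By \eqref{eq:M}, $\inf J_1(\theta)=M(\varphi)=1$. Proposition~\ref{prop:tongue} now gives
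\[
F(\alpha,\gamma(\theta))>F(\infty,\gamma(\theta))\qquad\text{for all }\alpha<1 .
\]
In particular $\Omega_\alpha\ne\Omega$.

For (iii), let $c=\lfloor\gamma(\theta)\sqrt n\rfloor$. Since $R_{a,c}$ is nonincreasing in $a$, \eqref{eq:compare} and Corollary~\ref{cor:limit} give $E_c^{(a)}\ge nF(1-\eps,\gamma(\theta))-o(n)$, uniformly in $a\le(1-\eps)\sqrt n$. The first $c$ rows of $\RS^{(a)}$ contain at most $nF(\infty,\gamma(\theta))+o(n)$ boxes.
\end{proof}

Call a letter, or the corresponding point, \emph{small} if it is less than $a$. When $a=O(\sqrt n)$, the small points lie in a horizontal strip of height $o(1)$. By \eqref{eq:lis}, any chain then contains $o(\sqrt n)$ of them.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} (ii)}]
Call $|S|-a\des(\bar S)$ the \emph{score} of $S$. By Greene's theorem, the row sums of $\RS^{(a)}$ are given by \eqref{eq:rows} with the restriction $\des(\bar S_i)=0$. So they are at most those of $\mu^{(a)}$.

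If $a>3\sqrt n$, then for large $n$ every increasing run has fewer than $a$ letters. Cutting $\bar S$ at its first descent does not lower the score, so $\mu^{(a)}=\RS^{(a)}$.

Suppose that for infinitely many $n$, the sums of the first $c$ rows differ for some $c$ and some $a\in[(1+\eps)\sqrt n,3\sqrt n]$. Let $k$ be the length of the $c^{\text{th}}$ row of $\RS^{(a)}$. Let $A_n$ be a largest union of $k$ decreasing chains among the points that are not small. Then $|A_n|\ge Q_{\infty,k}(P_n)-a$. Pass to a subsequence with $k/\sqrt n\to t$. Lemma~\ref{lem:height}~(i), Proposition~\ref{prop:upper} and Corollary~\ref{cor:limit} give a limit $v\in\V(\infty,t)$ with $I(v)=D(\infty,t)$.

We claim that Lemma~\ref{lem:dom} applies with some $\hat v\in\V(1,t)$. If $0<t<2$, write $t=\tau(\theta)$. By Lemma~\ref{lem:cal}, $v-v^\theta$ is constant inside $\LL$, and we take $\hat v$ from Lemma~\ref{lem:median}. If $t=0$, take $\hat v=0$ and $U=(0,1)^2$. If $t\ge2$, take $\hat v=x+y$ and $U=\emptyset$.

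Let $A^+$ consist of $A_n$ and the small points, and let $S$ be a subsequence of $A^+$ with $\des(\bar S)=d$. If $d=0$, then $S$ is an increasing chain in $A_n$, so its score is at most $k$. If $d\ge1$, then $S$ has at most $d+1$ increasing runs. Lemma~\ref{lem:dom} and Lemma~\ref{lem:height}~(ii) give
\[
|S|\le\sqrt n\,\big(t+d+(d+1)\,o(1)\big)\le k+ad
\]
for large $n$, uniformly in $d$. So every subsequence of $A^+$ has score at most $k$.

Deleting a letter lowers a score by at most $1$. Hence \eqref{eq:rows} yields
\[
E_c^{(a)}\le ck+n-|A^+|=ck+(n-a+1)-|A_n| .
\]
By Greene's theorem and \eqref{eq:conj}, the right side is the sum of the first $c$ rows of $\RS^{(a)}$. This is a contradiction.
\end{proof}

\section{Gaps and condensation}\label{sec:gaps}

Let $P^*$ be the image of $P$ under $y\mapsto1-y$. This reflection exchanges the roles of $a$ and $c$:
\[
R_{c,a}(P^*)=ac+\max_{k\ge a}\big\{Q_{a,k}(P)-ck\big\}.
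\]
Indeed, the left side maximizes, over $a$ disjoint subsequences of $P$, the total length minus $c$ times the number of ascents. A family with $k-a$ ascents has at most $k$ decreasing runs. Conversely, consider a family with at most $k$ runs, where $k\ge a$. We can split its members at ascents until it has no empty member or no ascent, and then it has at most $k-a$ ascents.

Passing to the limit with Corollary~\ref{cor:limit}, we obtain
\begin{equation}\label{eq:dual}
F(\beta,\alpha)=\alpha\beta+\max_{t\ge\alpha}\big\{1-D(\alpha,t)-\beta t\big\}.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:gaps} (i)}]
Let $G(\beta)$ denote the maximum in \eqref{eq:dual}. Apply Proposition~\ref{prop:tongue} with $\alpha$ and $\beta$ exchanged. It gives
\[
G(\beta)\ge qF(\infty,\gamma(\theta))-q\alpha\beta,
\]
with equality exactly for $\beta\in\overline J$ if $q\ge2$, and exactly for $\beta\ge\inf J$ if $q=1$.

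Since $G$ has slope $-q\alpha$ on $J$, the maximum is attained at $t=q\alpha$ when $\beta\in J$. Hence $1-D(\alpha,q\alpha)=qF(\infty,\gamma(\theta))$. So for any $\beta>0$, equality holds exactly when $t=q\alpha$ is a maximizer.

For $q\ge2$ this says that $[\Omega_\alpha(q\alpha+),\Omega_\alpha(q\alpha-)]=\overline J$. For $q=1$ it says that $\Omega_\alpha(\alpha+)=\inf J$. In that case, note also that $\V(\alpha,t)=\V(\infty,t)$ for $t\le\alpha$. Therefore $\Omega_\alpha(\alpha-)=\Omega(\gamma(\theta))=\tau(\theta)=\sup J$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:gaps} (ii)}]
Suppose that $k:=\rho_c^{(a)}\ne qa$ along a subsequence with $c/\sqrt n\to\beta\in J$. By part (i), $t=q\alpha$ maximizes $1-D(\alpha,t)-\beta t$ over all $t\ge0$. So \eqref{eq:dual} becomes
\begin{equation}\label{eq:dual2}
F(\beta,\alpha)=1+\alpha\beta-F(\alpha,\beta).
\end{equation}

Choose optimal families $(S_i)$ in \eqref{eq:rows} and $(T_j)$ in \eqref{eq:cols}. Put $A_n=\bigcup_iS_i$ and $d=\sum_i\des(\bar S_i)$. Equality holds in \eqref{eq:conj}, and hence everywhere in \eqref{eq:weak}. Writing $r_j=\asc(\bar T_j)$, we conclude that
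\begin{equation}\label{eq:tight}
\sum_{j=1}^ar_j=k,\qquad |T_j\cap A_n|=d+cr_j\quad\text{for every }j .
\end{equation}
We will show that $r_j=q$ for all $j$ when $n$ is large, which is a contradiction.

Since $ad\le n$, we may assume that $(d+c)/\sqrt n\to t$. The reflected set $A_n^*$ is a union of $c$ subsequences with at most $d+c$ decreasing runs. Lemma~\ref{lem:height}~(i) and Proposition~\ref{prop:upper}, applied to $P_n^*$, give a limit $v\in\V(\beta,t)$. Since $|A_n|-ad=E^{(a)}_c$,
\[
I(v)+\alpha t\le\lim\frac{n-|A_n|+a(d+c)}n=1-F(\alpha,\beta)+\alpha\beta=F(\beta,\alpha),
\]
where we used \eqref{eq:dual2}. So $v$ is a minimizer. Apply Proposition~\ref{prop:tongue}, again with $\alpha$ and $\beta$ exchanged, and write $\tau=\tau(\theta)$. It shows that $v-v^U$ is locally constant on $U$, and that
\begin{equation}\label{eq:d}
d/\sqrt n\to t-\beta=\sqrt q\,\tau-q\beta>0 .
\end{equation}

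Now choose $\beta_-<\beta<\beta_+$ in $J$. Parts (ii) and (iii) of that proposition give functions
\[
\hat v_\pm\in\V\big(\beta_\pm,\ \sqrt q\,\tau-(q-1)\beta_\pm\big)
\]
which are steep off $U$, with $v-\hat v_\pm$ locally constant on $U$. By Lemma~\ref{lem:dom} and Lemma~\ref{lem:height}~(ii), a subsequence of $A_n^*$ with at most $r$ increasing runs, $r\ge1$, has at most
\begin{equation}\label{eq:twobounds}
\sqrt n\,\big(\sqrt q\,\tau+(r-q)\beta_\pm+r\cdot o(1)\big)
\end{equation}
points, for both choices of sign. (For fewer than $r$ runs the bound is only smaller.)

If $T_j$ begins with a small letter, remove its first decreasing run. This run consists of small letters, so it has $o(\sqrt n)$ points. What remains of $T_j$ has $r_j$ decreasing runs. By \eqref{eq:tight} and \eqref{eq:d}, it contains at least
\[
\sqrt n\,\big(\sqrt q\,\tau+(r_j-q)\beta-(r_j+1)\,o(1)\big)
\]
points of $A_n$. All error terms are uniform in $j$. For large $n$, this rules out $r_j=0$ by \eqref{eq:d}. It rules out $r_j>q$ by \eqref{eq:twobounds} with $\beta_-$, and $1\le r_j<q$ by \eqref{eq:twobounds} with $\beta_+$. Hence $r_j=q$ for all $j$.
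\end{proof}

\appendix

\section{Proofs of combinatorial lemmas}\label{app}

\subsection{The energy as a last passage value}
Fix $a$ and $c$. For words $\mathbf p$ and $\w$ in a totally ordered alphabet, let $G(\mathbf p\,|\,\w)$ be the maximum of $\sum_{i=1}^c(|S_i|-a\des(S_i))$ over disjoint subsequences of $\mathbf p\w$ whose parts in $\mathbf p$ are strictly increasing.

We identify a tableau with its reversed row word, which lists the rows from top to bottom, each from right to left. Call two words equivalent if their reversals are Knuth equivalent. Then a tableau is equivalent to the list of its columns from right to left, each read from top to bottom. Also, $x\cdot C=C'\cdot x'$ says that the words $Cx$ and $x'C'$ are equivalent \cite{Fulton}.

\begin{prop}\label{prop:step}
If $x\cdot C=C'\cdot x'$, then $G(C\,|\,x\w)=G(C'\,|\,\w)+H(C,x)$.
\end{prop}

\begin{proof}
\emph{Step 1: $G(\mathbf p\,|\,\w)$ is unchanged when $\mathbf p$ is replaced by an equivalent word.} We adapt the exchange argument of \cite{Greene}. The elementary moves are
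\[
xzy\leftrightarrow zxy\quad(x<y\le z),\qquad\qquad yxz\leftrightarrow yzx\quad(x\le y<z).
\]
A family survives a move unless one of its members has the form $A\,xz\,B$, and the move reverses $xz$. That member does not contain $y$. If $y$ is unused, change the member to $A\,xy\,B$ in the first move and to $A\,yz\,B$ in the second. Otherwise some other member is $A'yB'$. Replace the pair by $A\,xy\,B'$ and $A'zB$ in the first move, and by $A\,x\,B'$ and $A'yz\,B$ in the second. In each case the parts in $\mathbf p$ stay strictly increasing, the total length is kept, and the total number of descents does not grow.

\emph{Step 2: $G(C\,|\,x\w)=G(Cx\,|\,\w)$.} A strictly increasing subsequence of $C$ has at most $a$ letters. So if a member has a descent between its part in $C$ and the letter $x$, we can delete that part without loss.

By these two steps, it remains to compare $G(x'C'\,|\,\w)$ with $G(C'\,|\,\w)$. The difference is $0$ or $1$. Let $z$ be the last entry of the first row of $C'$. Row insertion shows that $H(C,x)=1$ exactly when $x'<z$.

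\emph{Step 3: if $x'\ge z$, the difference is $0$.} A member starting with $x'$ contains no entry of the first row of $C'$, and every other member contains at most one. So some entry of that row is unused. It is at most $x'$, and it can replace $x'$.

\emph{Step 4: if $x'<z$, the difference is $1$.} Use the column reading $C'=KC''$, where $K$ is the last column. Then $x'K$ is strictly increasing and has $a+1$ letters. Take an optimal family for $G(KC''\,|\,\w)$. If it uses a letter of $K$, then the first such letter begins its member, and we put $x'$ in front.

Suppose instead that $K$ is unused. If some member has no letter in $C''$, put $x'K$ in front of it. This adds $a+1$ letters and at most one descent. It remains to show that such a member can always be arranged.

So suppose that all $c$ members meet $C''$. Number them so that their last letters in $C''$ are $y_1\ge\dots\ge y_c$. Put a used letter of $C''$ in class $j$ if the longest weakly decreasing subsequence of used letters ending at it has length $j$. Each class is strictly increasing. There are at most $c-1$ classes, because $C''$ has $c-1$ columns. The last letter of class $j$ ends a weakly decreasing subsequence that meets $j$ different members, so it is at most $y_j$. Replace the part of the $j^{\text{th}}$ member in $C''$ by class $j$, for every $j$. No descent is created, and the last member now avoids $C''$.
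\end{proof}

Every carrier has $G(C\,|\,\emptyset)=ac$. Iterating Proposition~\ref{prop:step} therefore gives
\begin{equation}\label{eq:G}
G(C_0\,|\,\w)=ac+(\text{energy of $\w$ fed to }C_0).
\end{equation}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:energy}}]
If $\w$ is the word of $P$, then $R_{a,c}(P)\le G(C_0\,|\,\w)\le R_{a,c}(P)+ac$. Apply \eqref{eq:G}.
\end{proof}

\subsection{Rows and columns}
\begin{proof}[\textbf{Proof of Lemma~\ref{lem:greene}}]
Let $C_0$ be the vacuum and $\w=X(1)\cdots X(n)$. Putting a column $0,1,\dots,a-1$ in front of each $S_i$ shows that $G(C_0\,|\,\w)-ac$ is at least the maximum in \eqref{eq:rows}. Conversely, take a member of an optimal family for $G(C_0\,|\,\w)$. Remove its longest initial stretch that is strictly increasing and consists of letters less than $a$. This stretch has at most $a$ letters and includes the part in $C_0$. The remainder $S$ is empty, or starts with a letter at least $a$, or starts after a descent. So $\bar S$ has no more descents than the original member. With \eqref{eq:G}, this proves \eqref{eq:rows}.

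Each increasing run of $\bar S$ after the first has at most $a$ letters less than $a$, and the first run has none in $S$. So the score of $S$ is at most its number of letters that are at least $a$. Taking $c$ large and using single letters, we get $|\mu^{(a)}|=\#\{x:X(x)\ge a\}$.

In \eqref{eq:cols}, the right side is at most the left by \eqref{eq:weak} and \eqref{eq:conj}. For the converse we use network flows, in the spirit of Frank \cite{Frank} and Seb\H{o} \cite{Sebo}. Take the vertex set $\{0,\dots,n\}\times\{0,\dots,\kappa+1\}$ with the following arcs:
\begin{itemize}
\item unit steps to the right and upward, with profit $0$;
\item for each $1\le x\le n$, an arc $(x-1,X(x))\to(x,X(x)+1)$ with profit $1$ and capacity $1$;
\item arcs $(x,\kappa+1)\to(x,0)$ with profit $-a$;
\item a return arc $(n,\kappa+1)\to(0,a)$ with profit $-k$.
\end{itemize}
Only the arcs of profit $1$ have finite capacity. An integral circulation splits into simple cycles. Those avoiding the return arc have negative profit. Each of the others collects a subsequence $S$, and has profit at most $|S|-a\des(\bar S)-k$. So the optimal profit is at most
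\[
\max_{c\ge0}\big(E_c^{(a)}-ck\big)=|\mu^{(a)}|-\big(\lambda^{(a)}_1+\dots+\lambda^{(a)}_k\big).
\]
By linear programming duality and total unimodularity \cite{Schrijver}, there is a monotone integer function $h$ on the vertices with
\[
h(0,a)=0,\qquad h(n,\kappa+1)\le k,\qquad h(x,\kappa+1)-h(x,0)\le a,
\]
for which the optimal profit equals the number of sites $x$ with $h(x,X(x)+1)=h(x-1,X(x))$. Assign every other site $x$ to the level $m=h(x,X(x)+1)$, and let $L_m$ be the set of sites of level $m$.

By monotonicity of $h$, each $L_m$ is a weakly decreasing subsequence. The levels satisfy $1-a\le m\le k$, and levels $m\le0$ contain only letters less than $a$. If $x\in L_m$ and $x'\in L_{m'}$ with $m'\ge m+a$, then $h(x',0)\ge m>h(x-1,0)$, and hence $x'>x$.

So for each $m\in\{1-a,\dots,0\}$, the concatenation $L_mL_{m+a}L_{m+2a}\cdots$ is a subsequence. Call these $T_1,\dots,T_a$. An ascent of $\bar T_j$ can occur only on entering a positive level, so there are at most $k$ ascents in total. The $T_j$ cover at least $n-|\mu^{(a)}|+\lambda^{(a)}_1+\dots+\lambda^{(a)}_k$ sites. This proves \eqref{eq:cols}.
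\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BFW} J.~Borga, V.~F\'eray and P.~Winkler, \emph{Permutons}, arXiv:2611.12104.

\bibitem{CC} Y.~Chabrillac and J.-P.~Crouzeix, \emph{Continuity and differentiability properties of monotone real functions of several real variables}, Math. Programming Stud. 30 (1987), 1--16.

\bibitem{DZ} J.-D.~Deuschel and O.~Zeitouni, \emph{Limiting curves for i.i.d. records}, Ann. Probab. 23 (1995), 852--878.

\bibitem{Frank} A.~Frank, \emph{On chain and antichain families of a partially ordered set}, J. Combin. Theory Ser. B 29 (1980), 176--184.

\bibitem{Fulton} W.~Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem{Greene} C.~Greene, \emph{An extension of Schensted's theorem}, Adv. Math. 14 (1974), 254--265.

\bibitem{KL} A.~Kuniba and H.~Lyu, \emph{Large deviations and one-sided scaling limit of randomized multicolor box-ball system}, J. Stat. Phys. 178 (2020), 38--74.

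\bibitem{KLO} A.~Kuniba, H.~Lyu and M.~Okado, \emph{Randomized box-ball systems, limit shape of rigged configurations and thermodynamic Bethe ansatz}, Nuclear Phys. B 937 (2018), 240--271.

\bibitem{LPS} T.~Lam, P.~Pylyavskyy and R.~Sakamoto, \emph{Rigged configurations and cylindric loop Schur functions}, arXiv:1410.4455.

\bibitem{LLP} L.~Levine, H.~Lyu and J.~Pike, \emph{Double jump phase transition in a soliton cellular automaton}, arXiv:1706.05621.

\bibitem{LLPS} J.~Lewis, H.~Lyu, P.~Pylyavskyy and A.~Sen, \emph{Scaling limit of soliton lengths in a multicolor box-ball system}, arXiv:1911.04458.

\bibitem{LS} B.~F.~Logan and L.~A.~Shepp, \emph{A variational problem for random Young tableaux}, Adv. Math. 26 (1977), 206--222.

\bibitem{McD} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics, Cambridge University Press, 1989, 148--188.

\bibitem{Sak} R.~Sakamoto, \emph{Kirillov--Schilling--Shimozono bijection as energy functions of crystals}, arXiv:0711.4185.

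\bibitem{Schrijver} A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{Sebo} A.~Seb\H{o}, \emph{Minmax relations for cyclically ordered digraphs}, J. Combin. Theory Ser. B 97 (2007), 518--552.

\bibitem{Sj} J.~Sj\"ostrand, \emph{Monotone subsequences in locally uniform random permutations}, Ann. Probab. 51 (2023); arXiv:2207.11505.

\bibitem{T} D.~Takahashi, \emph{On some soliton systems defined by using boxes and balls}, Proceedings of NOLTA '93 (1993), 555--558.

\bibitem{TS} D.~Takahashi and J.~Satsuma, \emph{A soliton cellular automaton}, J. Phys. Soc. Japan 59 (1990), 3514--3519.

\bibitem{Tal} M.~Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES 81 (1995), 73--205.

\bibitem{VK} A.~M.~Vershik and S.~V.~Kerov, \emph{Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux}, Soviet Math. Dokl. 18 (1977), 527--531.

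\end{thebibliography}

\end{document}
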